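\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cn}{cn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[A corrected blow-up theorem for cmc tori]{A short proof of a corrected
blow-up theorem for constant mean curvature tori in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carberry, Klein and Schmidt gave conditions under which a sequence of constant
mean curvature (cmc) tori, together with its spectral data, can be blown up to a
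minimal surface. We show that their theorem is false as stated: a sequence of
Wente tori satisfies its hypotheses and has no convergent blow-up. We then prove
a corrected theorem, in which the hypothesis on the spectral divisor is necessary
as well as sufficient and the domain of convergence is as large as possible. The
proof uses one determinant identity, one linear equation for the extended frame,
and ordinary differential equations. It needs no loop group decomposition.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Pinkall/Sterling \cite{PS} and Hitchin \cite{Hi}, a cmc torus in
$\R^3$ is determined by a matrix-valued Laurent polynomial $\zeta(\lambda)$,
called its potential. The determinant of $\zeta$ defines the spectral curve, and
the zeros $\beta_k$ of one of its entries give the spectral divisor.
Carberry/Klein/Schmidt \cite{CKS} consider sequences of tori $f_n$ of fixed
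spectral genus for which the least modulus $\ell_n$ of a non-zero branch point
tends to zero. They introduce the blow-ups
\[
\tilde f_n(z)=\ell_n^{-1}\bigl(f_n(z_0+\ell_n^{1/2}z)-f_n(z_0)\bigr)
\quad\text{and}\quad
\tilde\zeta_n(\lambda)=\ell_n^{1/2}\,\zeta_n(\ell_n\lambda)\;.
\]
Their main result \cite[Theorem~4.2]{CKS} assumes that the metric of $f_n$ at
$z_0$ is of order $\ell_n$ and that the divisor points stay apart. It asserts
that a subsequence of the $\tilde\zeta_n$ converges to a potential for
Liouville's equation, and that the frames, metrics and immersions converge on
$\C$ to those of a minimal surface.

Our purpose is to give a simpler proof of this result. The statement must first be
corrected, because it is false as printed. Its proof relies on the inequalities
$\ell_n\le|\beta_{n,k}|\le\ell_n^{-1}$ of \cite[Proposition~2.11(2)]{CKS}, and
both these inequalities and the theorem fail for a sequence of Wente tori. We
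show that the inequalities, taken up to constant factors, are exactly the
hypothesis that is needed, and that the divisor points need not stay apart. Two
further changes are required. The convergence holds outside a discrete set, which
is non-empty whenever the limiting spectral curve has positive geometric genus.
Moreover, the assertions about the genus and the degrees of the limiting data
have to be amended. With these changes we prove all five parts of the theorem.
Whenever the convergence claimed in \cite{CKS} does take place, it is covered by
our version.

The argument in \cite{CKS} estimates the divisor by means of isospectral flows,
recovers the potential by interpolation, and lets an Iwasawa decomposition
degenerate to a modified Birkhoff decomposition. For this, Symes' method and the
Pinkall--Sterling iteration are developed for both integrable systems. We replace
these steps by two observations. First, the determinant and the off-diagonal
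entries of a trace-free $(2\times2)$-matrix bound its diagonal entries. This
gives compactness at the base point. Second, the extended frame solves a linear
Fredholm equation whose right-hand side has norm at most $\sqrt2$. This gives
compactness at all other points outside a discrete set. It then remains to pass
to the limit in ordinary differential equations.

The scaling and the limiting system are those of \cite{CKS}. Our linear equation
comes from the easy direction of Symes' method \cite{Sy,BP}. Reducing a
factorisation problem to a Fredholm equation is classical \cite{CG}, and the
discrete set arises in the same way as the poles of solutions of the
Korteweg--de Vries equation in the work of Segal/Wilson \cite{SW}. A related
blow-up of cmc surfaces to minimal surfaces, for holomorphic frames which become
independent of $\lambda$, is due to Traizet \cite[Section~4]{Tr}.

Section~\ref{Se:cmc} fixes the notation, and Section~\ref{Se:estimate} contains
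the a priori estimate. The corrected theorem is Theorem~\ref{T:main}, and its
proof is completed in Section~\ref{Se:blowup}. Section~\ref{Se:examples}, which
is not used in that proof, shows why the corrections are needed. The Wente tori
are treated there in Example~\ref{E:wente}.

\section{The integrable systems for cmc surfaces and minimal surfaces}
\label{Se:cmc}

For a matrix $X$ we put $X^*=\bar X^t$ and $|X|^2=\operatorname{tr}(X^*X)$. For a
matrix-valued function $X=\sum X_k\lambda^k$ on the unit circle $S^1$ we use the
$L^2$-norm $\|X\|^2=\sum|X_k|^2$.

{\bf Connection forms and the Lax equation.}
Let $\calV_g$ be the vector space of Laurent polynomials
\[
\xi=\begin{pmatrix}u&v\\ w&-u\end{pmatrix}=\sum_{k=-1}^g\xi_k\lambda^k\;,\qquad
\xi_k=\begin{pmatrix}u_k&v_k\\ w_k&-u_k\end{pmatrix},\qquad u_{-1}=w_{-1}=0\;.
\]
The \emph{degree} of $\xi$ is the largest $k$ with $\xi_k\ne0$. For
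$0\le\eps\le1$ we define
\begin{equation}\label{eq:alpha}
\alpha^\eps(\xi)=
\begin{pmatrix}\frac12u_0&v_{-1}\lambda^{-1}\\ w_0&-\frac12u_0\end{pmatrix}\diff z
-\begin{pmatrix}\frac12\bar u_0&\bar w_0\\
\eps^2\bar v_{-1}\lambda&-\frac12\bar u_0\end{pmatrix}\diff\bar z\;.
\end{equation}
This form is $\mathfrak{su}(2)$-valued for $|\lambda|=\eps^{-1}$, which in the
case $\eps=0$ means $\lambda=\infty$. We consider the \emph{Lax equation} for a
$\calV_g$-valued function $\xi$, and the equation for its \emph{extended frame}
$F$ with base point $z_0$:
\begin{equation}\label{eq:lax}
\diff\xi=[\xi,\alpha^\eps(\xi)]\;,\qquad
\diff F=F\,\alpha^\eps(\xi)\;,\quad F(z_0)=\one\;.
\end{equation}
The frame has determinant $1$, is holomorphic in $\lambda\in\C^\times$, and is
unitary for $|\lambda|=\eps^{-1}$. Since $\diff(F\xi F^{-1})=0$, we have
\begin{equation}\label{eq:conj}
\xi=F^{-1}\zeta F\quad\text{with}\quad\zeta=\xi(z_0)\;.
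\end{equation}

We fix $H>0$ and $Q\in\C^\times$. The solutions of interest satisfy
\begin{equation}\label{eq:low}
v_{-1}=\tfrac12He^{\omega/2}\;,\qquad u_0=\tfrac12\omega_z\;,\qquad
w_0=-Qe^{-\omega/2}
\end{equation}
with a real function $\omega$. For them the Lax equation reads
\begin{equation}\label{eq:entries}
\begin{aligned}
u_z&=-Qe^{-\omega/2}v-\tfrac12He^{\omega/2}\lambda^{-1}w\,,&
u_{\bar z}&=-\bar Qe^{-\omega/2}w-\tfrac12\eps^2He^{\omega/2}\lambda v\,,\\
v_z&=-\tfrac12\omega_zv+He^{\omega/2}\lambda^{-1}u\,,&
v_{\bar z}&=\tfrac12\omega_{\bar z}v+2\bar Qe^{-\omega/2}u\,,\\
w_z&=\tfrac12\omega_zw+2Qe^{-\omega/2}u\,,&
w_{\bar z}&=-\tfrac12\omega_{\bar z}w+\eps^2He^{\omega/2}\lambda u\,.
\end{aligned}
\end{equation}
The constant term of the equation for $u_{\bar z}$ is the Gauss equation
\begin{equation}\label{eq:gauss}
2\omega_{z\bar z}+\eps^2H^2e^{\omega}-4|Q|^2e^{-\omega}=0\;.
\end{equation}
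It is the sinh-Gordon equation for $\eps=1$ and Liouville's equation for
$\eps=0$. A \emph{Liouville potential} is an element of some $\calV_m$ with
$v_{-1}>0$ and $w_0\ne0$. In terms of $\lambda^{\mathrm L}=\lambda^{-1}$, these
potentials form the space $\mathcal P^{\mathrm L}_m$ of \cite{CKS}, and
$\alpha^0$ is the form called $\alpha^{\mathrm L}$ there.

{\bf Cmc immersions of finite type.}
Let $f:\C\to\R^3$ be a conformal immersion with metric
$e^\omega\diff z\,\diff\bar z$, mean curvature $H$ and Hopf differential
$Q\,\diff z^2$. It is of \emph{finite type} with \emph{spectral genus} $g$ if the
Lax equation with $\eps=1$ has a solution $\xi:\C\to\calV_g$ which has no zeros
in $\lambda\in\C^\times$ and satisfies \eqref{eq:low} and the reality condition
\begin{equation}\label{eq:reality}
\xi_{g-1-k}=-\kappa\,\xi_k^*\qquad(-1\le k\le g)
\end{equation}
with a constant $\kappa\in S^1$. In \cite{CKS} one has $\kappa=1$. The solution
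$\xi$ is the \emph{polynomial Killing field} of $f$, and $\zeta=\xi(z_0)$ is its
\emph{potential}. Every cmc torus is of finite type \cite{PS,Hi}.

We identify $\R^3$ with $\mathfrak{su}(2)$, equipped with
$\langle X,Y\rangle=-2\operatorname{tr}(XY)$. At $\lambda=1$ the extended frame
is the moving frame of $f$, see \cite{Bo}. As in \cite{CKS} we rotate $f$ so that
its moving frame at $z_0$ is the standard one. Then
\begin{equation}\label{eq:df}
\diff f=F\,\sigma(\omega)\,F^{-1}\big|_{\lambda=1}\quad\text{with}\quad
\sigma(\omega)=\frac i2\,e^{\omega/2}
\begin{pmatrix}0&\diff z\\ \diff\bar z&0\end{pmatrix}.
\end{equation}

{\bf Spectral data and product formulas.}
By \eqref{eq:conj} the polynomial
\begin{equation}\label{eq:a}
a(\lambda)=-\lambda\det\xi=\lambda u^2+(\lambda v)\,w
\end{equation}
does not depend on $z$. It defines the \emph{spectral curve}
$\nu^2=\lambda a(\lambda)$. For $\lambda\in S^1$ the reality condition gives
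$\xi=-\kappa\lambda^{g-1}\xi^*$. Thus $\xi(\lambda)$ is normal and trace-free, so
\begin{equation}\label{eq:norm}
|\xi(\lambda)|^2=2\,|a(\lambda)|\quad\text{for }\lambda\in S^1\;.
\end{equation}
In particular $a$ has no roots on $S^1$. By \eqref{eq:reality} its roots are
$\lambda_k$ and $\bar\lambda_k^{-1}$, where
$0<|\lambda_1|\le\dots\le|\lambda_g|<1$. The roots $\beta_1,\dots,\beta_g$ of
$\lambda v$ at $z_0$ are the $\lambda$-coordinates of the \emph{spectral
divisor}. From \eqref{eq:low} and \eqref{eq:reality} we obtain at $z_0$
\begin{equation}\label{eq:products}
\begin{gathered}
a=-\tfrac12HQ\prod_{k=1}^g(1-\lambda_k^{-1}\lambda)(1-\bar\lambda_k\lambda)\;,\\
\lambda v=\tfrac12He^{\omega/2}\prod_{k=1}^g(1-\beta_k^{-1}\lambda)\;,\qquad
w=-Qe^{-\omega/2}\prod_{k=1}^g(1-\bar\beta_k\lambda)\;.
\end{gathered}
\end{equation}
The equality $|v_{g-1}|=|w_0|$ then says
\begin{equation}\label{eq:trace}
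e^{\omega(z_0)}=\tfrac{2|Q|}{H}\,|\beta_1\cdots\beta_g|\;.
\end{equation}

\section{An a priori estimate for polynomial Killing fields}
\label{Se:estimate}

We use the analytic Fredholm theorem \cite[Theorem~VI.14]{RS} in the following
form.

\begin{theorem*}
Let $z\mapsto K(z)$ be a holomorphic map from $\C$ to the compact operators on a
Hilbert space. If $\one-K(z)$ is invertible for one $z$, then it is invertible
for all $z$ outside a closed discrete subset of $\C$.
\end{theorem*}

\begin{proposition}\label{P:bound}
Let $(\xi_n,F_n)$ be solutions of \eqref{eq:lax} on $\C$ with parameters
$0<\eps_n\le1$ and base point $0$. Suppose that $\zeta_n=\xi_n(0)$ converges to
some $\zeta_\infty\in\calV_g$. Let $P$ be the set of points that have no
neighbourhood on which the $\xi_n$ are uniformly bounded. Then $P$ is closed and
discrete, and $0\notin P$.
\end{proposition}

\begin{proof}
Let $\Pi_+$ and $\Pi_-$ be the orthogonal projections of
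$L^2(S^1,\C^{2\times2})$ onto the series in $\lambda^k$ with $k\ge0$ and $k<0$,
respectively. For $n\le\infty$ let $\Phi_n(z)=\exp(z\zeta_n)$ act by left
multiplication, and put
\[
K_n(z)=\Pi_-\,\Phi_n(z)\,\Pi_+\,\Phi_n(z)^{-1}\;.
\]
These operators are holomorphic in $z$ and vanish at $z=0$, and $K_n\to K_\infty$
in norm, locally uniformly in $z$. They are compact, because $\Phi_n(z)$ is a
uniform limit on $S^1$ of Laurent polynomials $L$, and each $\Pi_-L\,\Pi_+$ has
finite rank. Hence $\one-K_\infty(z)$ is invertible outside a closed discrete set
$P_0\not\ni0$. On any compact subset of $\C\setminus P_0$ the inverses
$(\one-K_n)^{-1}$ therefore exist and are uniformly bounded for large $n$.

By \eqref{eq:conj}, the function $C_n=\Phi_n^{-1}F_n$ solves
\[
\diff C_n=C_n\bigl(\alpha^{\eps_n}(\xi_n)-\xi_n\,\diff z\bigr)\;,\qquad
C_n(0)=\one\;.
\]
The terms with $\lambda^{-1}$ in the bracket cancel, so $C_n$ is entire in
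$\lambda$. Thus $K_nF_n=\Pi_-\Phi_nC_n=\Pi_-F_n$, that is
\begin{equation}\label{eq:key}
(\one-K_n)\,F_n=\Pi_+F_n\;.
\end{equation}
Write $F_n=\sum_kF_{n,k}\lambda^k$. Since $F_n$ is unitary on the circle of
radius $\eps_n^{-1}\ge1$, Parseval's identity on that circle gives
\[
\|\Pi_+F_n\|^2=\sum_{k\ge0}|F_{n,k}|^2
\le\sum_{k\in\mathbb Z}\eps_n^{-2k}\,|F_{n,k}|^2=2\;.
\]
So by \eqref{eq:key} the norms $\|F_n\|$ are locally uniformly bounded on
$\C\setminus P_0$. As $\det F_n=1$, we have $|F_n^{-1}|=|F_n|$. Every coefficient
of $\xi_n=F_n^{-1}\zeta_nF_n$ is therefore bounded by
$\|F_n\|^2\max_{S^1}|\zeta_n|$. Hence $P\subset P_0$.
\end{proof}

\section{Blowing up cmc immersions of finite type}
\label{Se:blowup}

Let $f_n:\C\to\R^3$ be cmc immersions of finite type, for instance tori, with the
same $H$, $Q$ and spectral genus $g\ge1$. The objects of Section~\ref{Se:cmc}
that belong to $f_n$ and the base point $z_0$ carry the index $n$. We put
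$\ell_n=|\lambda_{n,1}|$ and, keeping the letters $z$ and $\lambda$ for the
rescaled variables, define
\begin{align*}
\tilde f_n(z)&=\ell_n^{-1}\bigl(f_n(z_0+\ell_n^{1/2}z)-f_n(z_0)\bigr)\,,&
\tilde\omega_n(z)&=\omega_n(z_0+\ell_n^{1/2}z)-\ln\ell_n\,,\\
\tilde\xi_n(z,\lambda)&=\ell_n^{1/2}\,\xi_n(z_0+\ell_n^{1/2}z,\ell_n\lambda)\,,&
\tilde F_n(z,\lambda)&=F_n(z_0+\ell_n^{1/2}z,\ell_n\lambda)\,.
\end{align*}
Further let $\tilde\zeta_n=\tilde\xi_n(0)$,
$\tilde\lambda_{n,k}=\lambda_{n,k}/\ell_n$ and
$\tilde\beta_{n,k}=\beta_{n,k}/\ell_n$.

The coefficient of $\lambda^k$ in $\xi_n$ has been multiplied by
$\ell_n^{k+1/2}$. Substitution in \eqref{eq:alpha} therefore shows that
$(\tilde\xi_n,\tilde F_n,\tilde\omega_n)$ satisfies \eqref{eq:lax} and
\eqref{eq:low} with $\eps=\ell_n$ and base point $0$. The immersion $\tilde f_n$
has conformal factor $\tilde\omega_n$, mean curvature $\ell_nH$ and Hopf
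differential $Q\,\diff z^2$, and \eqref{eq:df} becomes
\begin{equation}\label{eq:dftilde}
\diff\tilde f_n=\tilde F_n\,\sigma(\tilde\omega_n)\,\tilde F_n^{-1}
\big|_{\lambda=1/\ell_n}\;,\qquad\tilde f_n(0)=0\;.
\end{equation}

We first determine when the blown-up potentials are bounded.

\begin{proposition}\label{P:compact}
The sequence $(\tilde\zeta_n)$ is bounded if and only if the sequences
$\tilde\omega_n(0)$, $\ell_n\beta_{n,k}$ and $\ell_n\beta_{n,k}^{-1}$
$(1\le k\le g)$ are bounded.
\end{proposition}

\begin{proof}
By \eqref{eq:products}, the polynomial $\tilde a_n=-\lambda\det\tilde\zeta_n$ and
the off-diagonal entries of $\tilde\zeta_n$ are given by
\begin{equation}\label{eq:tildeproducts}
\begin{aligned}
\tilde a_n&=-\tfrac12HQ\prod\nolimits_k(1-\ell_n\lambda_{n,k}^{-1}\lambda)
(1-\ell_n\bar\lambda_{n,k}\lambda)\;,\\
\lambda\tilde v_n&=\tfrac12He^{\tilde\omega_n(0)/2}
\prod\nolimits_k(1-\ell_n\beta_{n,k}^{-1}\lambda)\;,\\
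\tilde w_n&=-Qe^{-\tilde\omega_n(0)/2}
\prod\nolimits_k(1-\ell_n\bar\beta_{n,k}\lambda)\;.
\end{aligned}
\end{equation}
A product $\prod_k(1-c_k\lambda)$ has bounded coefficients if and only if the
$c_k$ are bounded, because the $c_k$ are the roots of the monic polynomial with
the reversed coefficients. So the stated condition says exactly that $\tilde v_n$
and $\tilde w_n$ are bounded. The $\tilde a_n$ are always bounded, since
$\ell_n\le|\lambda_{n,k}|<1$. Finally, the identity
$\lambda\tilde u_n^2=\tilde a_n-\lambda\tilde v_n\tilde w_n$ shows that bounds for
$\tilde v_n$ and $\tilde w_n$ give a bound for $\tilde u_n$ on $S^1$, and hence
for its coefficients.
\end{proof}

\begin{theorem}\label{T:main}
Suppose that
\begin{itemize}
\item[(a)] $\ell_n\to0$, and
\item[(b)] $\ell_n^{-1}e^{\omega_n(z_0)}$ stays in a compact subset of
$(0,\infty)$.
\end{itemize}
Then $(\tilde\zeta_n)$ has a convergent subsequence if and only if, along some
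subsequence,
\begin{itemize}
\item[(c$'$)] $\ell_n\beta_{n,k}$ and $\ell_n\beta_{n,k}^{-1}$ are bounded for
all $k$.
\end{itemize}
In this case there are a subsequence with
$\tilde\zeta_n\to\tilde\zeta_\infty\ne0$ and a closed discrete set
$P\subset\C\setminus\{0\}$ such that the following holds. Here $m$ is the degree
of $\tilde\zeta_\infty$ and $\Omega=\C\setminus P$.
\begin{enumerate}
\item \textbf{The spectral curves and divisors converge.}
There is $\tilde d$ with $1\le\tilde d\le2m+1\le g$ such that
$\tilde\lambda_{n,k}$ has a finite limit of modulus at least $1$ for
$k\le\tilde d$ and tends to $\infty$ for $k>\tilde d$. The spectral curve of
$\tilde\zeta_\infty$ has arithmetic genus $\lfloor\tilde d/2\rfloor$. This is its
geometric genus if the finite limits are distinct.

Let $\tilde v_\infty$ be the upper right entry of the field $\tilde\xi_\infty$ in
(3), and let $N(z)$ be the degree of the polynomial
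$\lambda\tilde v_\infty(z,\lambda)$. Exactly $N(0)$ of the $\tilde\beta_{n,k}$
converge in $\C^\times$, and the others tend to $\infty$. We have $N\le m+1$,
with equality on an open dense subset of $\Omega$.

\item \textbf{The limit is a Liouville potential.}
The limit $\tilde\zeta_\infty$ is a Liouville potential, and the blown-up
connection forms $\alpha^{\ell_n}(\tilde\zeta_n)$ converge to
$\alpha^0(\tilde\zeta_\infty)$.

\item \textbf{The Killing fields and frames converge.}
The system \eqref{eq:lax} with $\eps=0$ has a unique solution
$(\tilde\xi_\infty,\tilde F_\infty)$ on $\Omega$ with the value
$(\tilde\zeta_\infty,\one)$ at $0$. We have $\tilde\xi_n\to\tilde\xi_\infty$ in
$C^\infty_{\mathrm{loc}}(\Omega)$, and for compact $A\subset\Omega$ and
$\delta>0$
\[
\sup\bigl\{\,|\tilde F_n(z,\lambda)-\tilde F_\infty(z,\lambda)|\;:\;
z\in A,\ \delta\le|\lambda|\le\ell_n^{-1}\bigr\}\longrightarrow0\;.
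\]
The frame $\tilde F_\infty$ is holomorphic in
$\lambda\in\C^\times\cup\{\infty\}$ and lies in $\mathrm{SU}(2)$ at
$\lambda=\infty$.

\item \textbf{The conformal factors converge.}
The $\tilde\omega_n$ converge in $C^\infty_{\mathrm{loc}}(\Omega)$ to a real
solution $\tilde\omega_\infty$ of Liouville's equation.

\item \textbf{The immersions converge to a minimal surface.}
The $\tilde f_n$ converge in $C^\infty_{\mathrm{loc}}(\Omega)$ to a conformal
minimal immersion $\tilde f_\infty$ with metric
$e^{\tilde\omega_\infty}\diff z\,\diff\bar z$ and Hopf differential
$Q\,\diff z^2$. It is given by the Sym--Bobenko formula
$\tilde f_\infty=G\tilde F_\infty^{-1}$ at $\lambda=\infty$, where $G(0)=0$ and
$\diff G=G\,\alpha^0(\tilde\xi_\infty)
+\tilde F_\infty\,\sigma(\tilde\omega_\infty)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R:compare}
The scaling and the conditions (a) and (b) are as in \cite[Theorem~4.2]{CKS}. The
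frames $\tilde F_n$ are not defined at $\lambda=\infty$, and (3) makes precise
the sense in which they converge there. The substantial differences are the
following.

(i) In place of (c$'$), the hypothesis in \cite{CKS} is
\begin{itemize}
\item[(c)] $\ell_n^{-1}|\beta_{n,k}-\beta_{n,k'}|$ and
$\ell_n^{-1}|\beta_{n,k}^{-1}-\beta_{n,k'}^{-1}|$ have a positive lower bound for
$k\ne k'$.
\end{itemize}
This is not sufficient, even for tori (Example~\ref{E:wente}). Condition (c$'$)
is implied by the inequalities $\ell_n\le|\beta_{n,k}|\le\ell_n^{-1}$ that the
proof in \cite{CKS} uses. When these hold, the finite limits of the
$\tilde\beta_{n,k}$ clearly have modulus at least $1$, as asserted there.

(ii) In \cite{CKS} the domain of convergence is $\C$. Proposition~\ref{P:poles}
shows that $\Omega$ cannot be enlarged and determines when $\Omega=\C$.

(iii) In \cite{CKS} the number of finite limits of the $\tilde\beta_{n,k}$ is
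given as $\lfloor\tilde d/2\rfloor$. This is always smaller than the generic
value $m+1$, and it fails for tori (Example~\ref{E:one}). It is also asserted
there that the geometric genus is always $\lfloor\tilde d/2\rfloor$ and that
$m\le\tilde d$. Neither follows from (a), (b) and (c$'$) for cmc planes
(Example~\ref{E:all}).
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Condition (b) says that $\tilde\omega_n(0)$ is bounded, so the first assertion
follows from Proposition~\ref{P:compact}. We pass to a subsequence along which
$\tilde\zeta_n$ and the bounded sequences $\tilde\lambda_{n,k}^{-1}$ and
$\tilde\beta_{n,k}^{-1}$ converge. Let $P$ be the set that
Proposition~\ref{P:bound} attaches to $(\tilde\xi_n)$. Then $\Omega$ is open and
connected and contains $0$.

\emph{For (2).} By \eqref{eq:low} and (b), the limit $\tilde\zeta_\infty$ has
$v_{-1}>0$ and $w_0\ne0$. The form \eqref{eq:alpha} is continuous in
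$(\eps,\xi)$.

\emph{For (3).} The $\tilde\xi_n$ are locally uniformly bounded on $\Omega$. The
right-hand side of the Lax equation is polynomial in $\xi$, $\bar\xi$ and $\eps$,
so the same is true of all their derivatives. Every limit of a subsequence solves
the Lax equation with $\eps=0$ and initial value $\tilde\zeta_\infty$. Along paths
this is an ordinary differential equation, so there is at most one such solution
on $\Omega$. By the Arzel\`a--Ascoli theorem, $\tilde\xi_n\to\tilde\xi_\infty$ in
$C^\infty_{\mathrm{loc}}(\Omega)$.

For $\delta\le|\lambda|\le\ell_n^{-1}$ we have $\ell_n^2|\lambda|\le\ell_n$.
Hence $\alpha^{\ell_n}(\tilde\xi_n)-\alpha^0(\tilde\xi_\infty)\to0$ and
$\alpha^0(\tilde\xi_\infty)$ is bounded, uniformly for these $\lambda$ and locally
uniformly on $\Omega$. The points of $A$ can be joined to $0$ by paths of bounded
length in a compact subset of $\Omega$. By Gronwall's inequality, $\tilde F_n$
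converges in the stated sense to the solution of
$\diff F=F\alpha^0(\tilde\xi_\infty)$, $F(0)=\one$, along these paths. That
solution is holomorphic in $\lambda^{-1}\in\C$ and lies in $\mathrm{SU}(2)$ at
$\lambda=\infty$. It does not depend on the path, because the $\tilde F_n$ do
not.

\emph{For (4).} By \eqref{eq:low} and (3), both $e^{\tilde\omega_n/2}$ and
$e^{-\tilde\omega_n/2}$ converge in $C^\infty_{\mathrm{loc}}(\Omega)$. Hence so
does $\tilde\omega_n$, and we may let $\eps=\ell_n\to0$ in \eqref{eq:gauss}.

\emph{For (5).} By (3), $\tilde F_n(\cdot,\ell_n^{-1})$ converges to
$\tilde F_\infty(\cdot,\infty)$ locally uniformly, and by \eqref{eq:lax} also
with all derivatives. Thus \eqref{eq:dftilde} and (4) show that $\tilde f_n$
converges smoothly to a map with
$\diff\tilde f_\infty=\tilde F_\infty\sigma(\tilde\omega_\infty)
\tilde F_\infty^{-1}$ at $\lambda=\infty$. This map is a conformal immersion with
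conformal factor $\tilde\omega_\infty$. Its mean curvature is $\lim\ell_nH=0$ and
its Hopf differential is $Q\,\diff z^2$. The function
$G=\tilde f_\infty\tilde F_\infty(\cdot,\infty)$ solves the stated equation.

\emph{For (1).} Let $\tilde d$ be the number of $k$ with
$\lim\tilde\lambda_{n,k}^{-1}\ne0$. Because
$1=|\tilde\lambda_{n,1}|\le\dots\le|\tilde\lambda_{n,g}|$, these are the first
$\tilde d$ indices, and $\tilde d\ge1$. We pass to the limit in
\eqref{eq:tildeproducts}. The roots of
$\tilde a_\infty=-\lambda\det\tilde\zeta_\infty$ are then the finite limits of
the $\tilde\lambda_{n,k}$, and the roots of $\lambda\tilde v_\infty(0,\lambda)$
are the finite limits of the $\tilde\beta_{n,k}$. This gives the claims about
$N(0)$ and about the genus of $\nu^2=\lambda\tilde a_\infty(\lambda)$, as well as
$\tilde d=\deg\tilde a_\infty\le2m+1$. By \eqref{eq:reality} the coefficients of
$\tilde\zeta_n$ satisfy
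$|\tilde\zeta_{n,m}|=\ell_n^{2m+1-g}\,|\tilde\zeta_{n,g-1-m}|$. The left-hand
side does not tend to zero, so $2m+1\le g$.

By \eqref{eq:conj} and the holomorphy of $\tilde F_\infty$ at $\lambda=\infty$,
the field $\tilde\xi_\infty$ has degree exactly $m$ at every point of $\Omega$.
Hence $N\le m+1$, with equality where its coefficient $v_m$ is non-zero. If $v_m$
vanished on an open set, the equations for $v_{\bar z}$ and $u_{\bar z}$ in
\eqref{eq:entries} with $\eps=0$ would give $u_m=0$ and then $w_m=0$ there. This
contradicts the degree being $m$.
\end{proof}

\section{The exceptional set and examples}
\label{Se:examples}

\begin{proposition}\label{P:poles}
The set $P$ constructed in the proof of Theorem~\ref{T:main} has the following
properties.
\begin{enumerate}
\item $\tilde\omega_\infty$ does not extend smoothly to any point of $P$.
\item $P$ is empty if and only if $\tilde\zeta_\infty=p\,\eta$ with a scalar
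polynomial $p(\lambda)$ and $\eta\in\calV_0$. In particular, $P$ is non-empty if
the limiting spectral curve has positive geometric genus.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{For (1).} Suppose that $\tilde\omega_\infty$ extends smoothly to
$z_1\in P$. Then \eqref{eq:entries} is a linear system with bounded coefficients
near $z_1$, so $\|\tilde\xi_\infty\|<M$ on a punctured disc around $z_1$ for some
$M$. The Lax equation is quadratic in $\xi$. Hence the functions
$1/\|\tilde\xi_n\|$ have a common Lipschitz constant $c$ on $\C$. Choose $z_2$ in
the punctured disc with $|z_2-z_1|<1/(2cM)$. For large $n$ we have
$\|\tilde\xi_n(z_2)\|\le M$, and so $\|\tilde\xi_n\|\le2M$ on the disc of radius
$1/(2cM)$ around $z_2$. This contradicts $z_1\in P$.

\emph{For (2).} We omit the tildes and the index $\infty$, and put
\[
W=-Q^{-1}e^{\omega/2}w=1+W_1\lambda+\dots+W_m\lambda^m\;.
\]
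By \eqref{eq:entries} with $\eps=0$, the function $W$ is holomorphic in $z$, and
\begin{equation}\label{eq:uvW}
2u=\omega_zW-W_z\;,\quad
2Qe^{-\omega/2}v=W_{zz}-\omega_zW_z+(HQ\lambda^{-1}-\omega_{zz})W\;.
\end{equation}
Inserting this into \eqref{eq:a} yields the identity of Gelfand/Dickey \cite{GD}
\begin{equation}\label{eq:GD}
4a=\lambda\,(W_z^2-2WW_{zz})+(q\lambda-2HQ)\,W^2\;,\qquad
q=\omega_z^2+2\omega_{zz}\;.
\end{equation}
Its linear term in $\lambda$ is $q=4a'(0)+4HQW_1$, where $W_1=0$ if $m=0$.

If $W$ does not depend on $z$, then $\zeta\in W\,\calV_0$ by \eqref{eq:uvW}.
Conversely, let $\zeta=p\,\eta$ with $p(0)=1$. Then $\deg p=m$, and $p$ divides
$W$ by \eqref{eq:conj}, so $W=p$. It therefore suffices to show that $P$ is empty
if and only if $W$ does not depend on $z$.

Let $W$ be independent of $z$. Then $q$ is constant, and $y=e^{\omega/2}$
satisfies $4y_{zz}=qy$ and $4y_{\bar z\bar z}=\bar qy$. So
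$(y,y_z,y_{\bar z},y_{z\bar z})$ solves a linear first order system with constant
commuting coefficient matrices, and it extends smoothly to $\C$. Liouville's
equation reads $y\,y_{z\bar z}-|y_z|^2=|Q|^2$, so the extension of $y$ has no
zeros. By (1), $P$ is empty.

Now let $P$ be empty and $m\ge1$. The $W_k$ are entire, so by Liouville's theorem
it suffices to show that $\rho=\max_k|W_k|^{1/k}$ is bounded. We assume the
contrary and rescale as in Zalcman's lemma \cite{Za}. Let $z_R$ maximise
$(R-|z|)^2\rho(z)$ on $|z|\le R$, and put $M=\rho(z_R)$ and
$r=\frac12(R-|z_R|)$. For fixed $z$ and $R\ge|z|$ we have
$R^2M\ge4r^2M\ge(R-|z|)^2\rho(z)$. Hence $M\to\infty$ and $r^2M\to\infty$ as
$R\to\infty$. On the disc $|z-z_R|\le r$ we have $\rho\le4M$, so the coefficients
of $X(z,\mu)=W(z,\mu/M)$ are bounded there by $4^m$. Cauchy's estimates give
$X_z=O(r^{-1})$ and $X_{zz}=O(r^{-2})$ at $z_R$. Along a sequence $R\to\infty$,
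$q(z_R)/M$ has a limit $q_*$ and $X(z_R,\cdot)$ has a limit $X_*$. By the choice
of $M$, the polynomial $X_*$ is not constant. But \eqref{eq:GD} with
$\lambda=\mu/M$ gives in the limit $-2HQ=(q_*\mu-2HQ)\,X_*(\mu)^2$, which is
impossible.

Finally, if $\zeta=p\,\eta$, then $a/p^2$ is a polynomial of degree at most $1$,
and the spectral curve is rational.
\end{proof}

\begin{example}\label{E:one}
\emph{One branch point tends to zero.} Assume (a) and (b), and that
$|\lambda_{n,k}|$ has a positive lower bound for $k\ge2$. By \eqref{eq:norm} and
\eqref{eq:products} we have $\|\zeta_n\|^2=O(\ell_n^{-1})$, and therefore
$\tilde\zeta_{n,k}=O(\ell_n^k)$ for $k\ge0$. The coefficient
$\tilde\zeta_{n,-1}$ is bounded by (b). Thus (c$'$) holds automatically, $m=0$
and $\tilde d=1$. By Proposition~\ref{P:poles} the convergence takes place on all
of $\C$.

There are tori with $g=2$ whose branch points behave in this way: see case (D) in
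\cite{CKKS}, where the tori are shown to be dense in a triangle with two sides of
this type. We translate the parameter so that $\omega_n$ has its minimum at
$z_0$. There $u=0$ by \eqref{eq:low} and \eqref{eq:reality}, so
$|\beta_{n,k}|=|\lambda_{n,k}|^{\pm1}$ by \eqref{eq:a}, after renumbering.
Equations \eqref{eq:gauss} and \eqref{eq:trace} give
$|\beta_{n,1}\beta_{n,2}|\le1$, whence $|\beta_{n,1}|=\ell_n$ for large $n$. So
(a), (b), (c) and (c$'$) all hold. One of the $\tilde\beta_{n,k}$ stays finite,
although $\lfloor\tilde d/2\rfloor=0$.
\end{example}

\begin{example}\label{E:all}
\emph{Limits of cmc planes.} Let $a$ be a polynomial with $a(0)=-\frac12HQ$ whose
smallest root has modulus $1$, and let $u$ be any polynomial. With $w=-Q$ and
$\lambda v=(\lambda u^2-a)/Q$ we obtain a Liouville potential $\eta$, of degree
$m$ say, with $-\lambda\det\eta=a$. Let $g=2m+2$ and $0<t_n\to0$, and define
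$\zeta_n\in\calV_g$ by
\[
\zeta_{n,k}=t_n^{-k-1/2}\,\eta_k\;,\qquad\zeta_{n,g-1-k}=-\zeta_{n,k}^*
\qquad(-1\le k\le m)\;.
\]
For large $n$, an arbitrarily small perturbation which preserves $v_{-1}$, $w_0$
and \eqref{eq:reality} removes all zeros of $\zeta_n$. Indeed, the resultant of
$\lambda v$ and $w$ is real analytic in the other free coefficients, and it is
non-zero where they all vanish because $|v_{-1}|\ne|w_0|$. Every such $\zeta_n$
is the potential of a cmc plane \cite[Section~3]{HKS}. We have
$t_n^{1/2}\zeta_n(t_n\lambda)\to\eta$, so $\ell_n/t_n\to1$ by Hurwitz's theorem,
and $\tilde\zeta_n\to\eta$. By Proposition~\ref{P:compact}, the conditions (a),
(b) and (c$'$) hold.

If $a$ is a cubic with simple roots, then $P$ is non-empty. If $a$ has a double
root, then the limiting curve is singular. If $a$ is linear and $u=\lambda$, then
$m=2>\tilde d=1$. We do not claim that these three cases occur for tori.
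\end{example}

\begin{example}\label{E:wente}
\emph{Wente tori that satisfy (a), (b) and (c) and have no convergent blow-up.}
Let $H=1$, $Q=\frac12$ and $z=x+iy$. For $\theta_1,\theta_2>0$ with
$\theta_1+\theta_2<\frac\pi2$ put
\[
\Gamma^2=\tan\theta_1\tan\theta_2\;,\qquad
c_1^2=\frac{4\sin2\theta_2}{\sin2(\theta_1+\theta_2)}\;,\qquad
c_2^2=\frac{4\sin2\theta_1}{\sin2(\theta_1+\theta_2)}
\]
with $\Gamma,c_1,c_2>0$. Let $\cn_j$ be Jacobi's elliptic cosine with modulus
$\sin\theta_j$. By Abresch \cite{Ab} and Walter \cite{Wa},
\begin{equation}\label{eq:walter}
\tanh(\omega/4)=-\Gamma\,\cn_1(c_1x)\,\cn_2(c_2y)
\end{equation}
defines a solution of the sinh-Gordon equation. For one value
$\theta_2\approx65.35^\circ$, the surface is a torus whenever a certain
non-constant real analytic function of $\theta_1$ is rational. These facts are
collected in \cite[Section~2]{LSR}; our sign comes from a shift by half a period.
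Thus we obtain tori for a dense set of $\theta_1\in(0,\frac\pi2-\theta_2)$. They
have spectral genus $2$, see \cite{Bo} and \cite[Section~1]{CKKS}.

We first compute the branch points. As $w_1=-\kappa\bar v_0$, the constant term of
the equation for $u_z$ in \eqref{eq:entries} is
\begin{equation}\label{eq:v0}
\omega_{zz}=\kappa\,e^{\omega/2}\,\bar v_0-e^{-\omega/2}\,v_0\;.
\end{equation}
At a point where both elliptic functions vanish, $\omega=0$ and $\omega_{zz}$ is
non-zero and imaginary. There \eqref{eq:v0} implies
$\kappa\,\overline{\omega_{zz}}=-\omega_{zz}$, so $\kappa=1$ as in \cite{CKS}. At
$z=0$, Equation~\eqref{eq:walter} gives
\[
e^{\omega/2}=\ell:=\frac{1-\Gamma}{1+\Gamma}\;,\qquad\omega_z=0\;,\qquad
\omega_{zz}=\frac{\Gamma\,(c_1^2-c_2^2)}{1-\Gamma^2}\;.
\]
Hence $u=0$ at this point, and \eqref{eq:v0} yields
\[
v_0=\frac{c_2^2-c_1^2}{4}
=\frac{\sin(\theta_1-\theta_2)}{\sin(\theta_1+\theta_2)}\in(-1,1)\;.
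\]
So $2\lambda v=\ell+2v_0\lambda+\ell^{-1}\lambda^2$ has two conjugate roots of
modulus $\ell$. Since $a=\lambda vw$, we conclude that
$|\lambda_1|=|\lambda_2|=\ell$.

Now take a sequence of these tori with $\theta_1\to\frac\pi2-\theta_2$. Then
$\Gamma\to1$ and $\ell_n\to0$, which is (a). On the real axis $e^{\omega_n}$ takes
all values between $\ell_n^2$ and $\ell_n^{-2}$. As base point we choose the least
$x_n>0$ with $e^{\omega_n(x_n)}=\ell_n$; a translation of the parameter moves it
to a fixed $z_0$. Then (b) holds.

By \eqref{eq:norm} and \eqref{eq:reality}, the sum $|\xi_{-1}|^2+|\xi_0|^2$ does
not depend on $z$. At $z=0$ it is at least $|w_0|^2=\frac14\ell_n^{-2}$, and at
$x_n$ we have $|\xi_{-1}|^2=\frac14\ell_n$. Therefore
\begin{equation}\label{eq:diverge}
|\tilde\zeta_{n,0}|^2=\ell_n\,|\zeta_{n,0}|^2
\ge\tfrac14\,(\ell_n^{-1}-\ell_n^2)\longrightarrow\infty\;,
\end{equation}
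and no subsequence of $(\tilde\zeta_n)$ converges.

To verify (c), note that $|\beta_{n,1}\beta_{n,2}|=\ell_n$ by \eqref{eq:trace}. If
$|\beta_{n,1}-\beta_{n,2}|\le\ell_n$ held along a subsequence, both
$|\beta_{n,k}|$ would be asymptotic to $\ell_n^{1/2}$. Then $\tilde\zeta_n$ would
be bounded along it by Proposition~\ref{P:compact}, contrary to
\eqref{eq:diverge}. After omitting finitely many terms we thus have
$|\beta_{n,1}-\beta_{n,2}|>\ell_n$ and $|\beta_{n,1}^{-1}-\beta_{n,2}^{-1}|>1$.
So (c) holds, and this sequence is a counterexample to \cite[Theorem~4.2]{CKS}.

The geometric conclusions fail as well. From
$1-\Gamma^2=\cos(\theta_1+\theta_2)/(\cos\theta_1\cos\theta_2)$ we get
$\ell_nc_j^2\to1$. By \eqref{eq:walter}, $\omega_n(\ell_n^{1/2}z)$ then converges
smoothly on a punctured neighbourhood of $0$, and consequently
$\ell_n^{-1/2}x_n\to0$. So $\tilde\omega_n+\ln\ell_n$ converges smoothly there,
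and $\tilde\omega_n\to+\infty$. The immersions $\ell_n^{1/2}\tilde f_n$ have the
conformal factors $\tilde\omega_n+\ln\ell_n$, and their mean curvatures and Hopf
differentials tend to zero. On a small disc in the punctured neighbourhood, their
first derivatives are thus bounded below and their second derivatives are bounded
above. Hence the diameter of the image of this disc under $\tilde f_n$ tends to
infinity.

Since (c$'$) fails here, so does \cite[Proposition~2.11(2)]{CKS}. The proof given
there treats the variation of a root $\beta$ of $v$ under translations as complex
linear. However, by \eqref{eq:entries} we have at such a root
\[
\diff v=u(\beta)\,\bigl(He^{\omega/2}\beta^{-1}\diff z
+2\bar Qe^{-\omega/2}\diff\bar z\bigr)\;,
\]
and this form can have real rank one while $u(\beta)\ne0$.
\end{example}

\end{document}
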